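# Asymptotically exact phase boundary of two-dimensional bosons in a laser speckle potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate the zero-temperature superfluid–insulator boundary of a two-dimensional Bose gas in a laser speckle potential, for weak coupling and long correlation length. The many-body Hamiltonian, with a contact interaction regularized on a grid, is treated without approximation, and the volume tends to infinity first. We prove that the speckle has a sharp percolation threshold. For chemical potentials above it, the superfluid and zero-momentum fractions stay positive. Below it both vanish, except possibly on a set of chemical potentials whose measure tends to zero with the coupling. The Thomas–Fermi percolation estimate is therefore asymptotically exact.

*Introduction.—* Repulsive bosons in a random potential are expected to lose superfluidity when the disorder is strong. For a quasi-two-dimensional gas in laser speckles, Astrakharchik, Krutitsky and Navez [1] obtained a phase diagram by extrapolating Gross–Pitaevskii and Monte Carlo data, first in the system size and then in the disorder strength $V_s$. They found qualitative agreement with the percolation estimate

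$$V_s^{c}=-\frac{g_2n_2}{\Omega_c+\ln(1-\Omega_c)} .\tag{1}$$

Here $g_2$ is the coupling, $n_2$ the density, and $\Omega_c$ the area fraction at which the dark regions percolate. Numerically, $\Omega_c\approx0.407$ [2].

Later work treated finite temperature [3] and Leggett's bounds in mean-field theory [4]. For Gaussian disorder, a large-scale Bogoliubov calculation put the critical disorder below the percolation value, and its authors concluded that percolation does not ensure superfluidity [5]. Rigorous results with disorder concern one dimension [6] or the type of condensation among Poisson obstacles [7]. Condensation at fixed density was recently proved for the homogeneous three-dimensional gas [8]. To our knowledge, no zero-temperature phase boundary has been derived from a many-body Hamiltonian with speckle disorder.

In this work we prove that both phases exist and that their boundary converges to Eq. (1). Quantum fluctuations are fully included, as are the slowly decaying correlations of square and circular apertures.

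*The system.—* A two-dimensional contact interaction needs a cutoff. We use a square grid of spacing $b$, as in Refs. [5,9], with units of length $b$ and energy $\hbar^2/2mb^2$. On the periodic $L\times L$ grid $\Lambda$,

$$H=\sum_{x,y}h_{xy}a_x^\dagger a_y+\frac U2\sum_x n_x(n_x-1),\qquad h=-\Delta+V-\mu .$$

Thus $h_{xx}=4+V_x-\mu$ and $h_{xy}=-1$ for neighbors, while $U=2mg_2/\hbar^2$ and $g_2n_2=UN/L^2$.

The potential is $V_x=V_s|F(x/\ell)|^2$, where $\ell=L_c/b$ is the correlation length. The periodic speckle amplitude is

$$F(x)=\frac{2\pi}{M|A|^{1/2}}\sum_{k\in A\cap(2\pi/M)\mathbb Z^2}\zeta_k e^{ik\cdot x},\qquad M=L/\ell .$$

The $\zeta_k$ are independent standard complex Gaussians. The aperture $A$ is the square $[-\pi,\pi]^2$ or the disc of radius $3.83\ldots$, as in Ref. [1]. For $M=\infty$, $F$ is a stationary field in the plane.

Each $N$-particle sector has a unique positive lowest state, of energy $E_N$. A ground state $\Psi$ is such a state with minimal $E_N$. We set

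$$\nu_s=\frac{E_N''(0)}{2N},\qquad \nu_0=\frac1{NL^2}\sum_{x,y}\langle a_x^\dagger a_y\rangle ,$$

where $E_N(k)$ is the energy with phases $e^{\pm ik}$ on horizontal hops. Both fractions are zero if $N=0$. This $\nu_s$ is the winding-number superfluid fraction [10] used in Ref. [1].

Distances are in the maximum norm. Constants $C,c>0$ are independent of $U$, $\ell$ and $L$.

*Results.—* Let $v_c$ be the percolation threshold of the planar sets $\{|F|^2\le v\}$, so that $\Omega_c=1-e^{-v_c}$.

**Theorem.** One has $0<v_c<\infty$. Fix $V_s>0$ and $0<\eta<1$. There are $U_0,C_0>0$ such that the following holds for $0<U\le U_0$, $\ell\ge C_0\ln(1/U)$ and all sufficiently large $L$.

**(a) Insulator.** Let $0\le\mu\le v_cV_s-\eta$, outside a nonrandom set of measure at most $U$ that may depend on $L$. With probability at least $1-1/L$,
$$\nu_s\le e^{-L^{1/25}},\qquad \nu_0\le 5/L .$$

**(b) Superfluid.** With probability at least $1-\eta$, every ground state with $v_cV_s+\eta\le\mu\le1/\eta$ has
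$$\nu_s\ge cU/\ell,\qquad \nu_0\ge cU/\ell^4 .$$

**(c) Density.** Every $N$ occurs in a ground state for some $\mu$. With probability at least $1-\eta$, every ground state with $0\le\mu\le1/\eta$ has
$$\bigl|g_2n_2-\bigl(\mu-V_s+V_se^{-\mu/V_s}\bigr)\bigr|\le\eta .$$

Putting $\mu=v_cV_s$ in (c) gives Eq. (1). Since $V_s$ may be small in our units, the grid may be much finer than the healing length.

*Percolation analysis.—* Call a path in $\{|F|\le\alpha\}$ an $\alpha$-path, and let $\mathcal A_r=\{2r\le|x|\le3r\}$. In the plane, define

$$\alpha_c=\sup\{\alpha:\ \liminf_{r\to\infty}\mathbb P(\text{an }\alpha\text{-path crosses }\mathcal A_r)=0\}.$$

**Lemma 1.** One has $0<\alpha_c<\infty$. For $\alpha\ne\alpha_c$ and $\varepsilon>0$ there are $r,\delta>0$ with the following property. Take a coarse square grid of spacing between $1.2r$ and $1.9r$, in the plane or on a large torus. Call its point $z$ *good* if $z+\mathcal A_r$ contains a circuit around $z$ on whose $\delta$-neighborhood $|F|>\alpha$ (if $\alpha<\alpha_c$) or $|F|<\alpha$ (if $\alpha>\alpha_c$). Then any $n$ points are all bad with probability at most $\varepsilon^n$.

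Circuits of good points one or two steps apart intersect, because their holes overlap and neither can enclose the other. Peierls' argument then gives $v_c=\alpha_c^2$.

**Proof.** *Step 1: truncation.* Write $F$ as a convolution with white noise. Cut off the kernel smoothly at distance $r$ and call the result $F_r$. Its local law is the same on the plane and on large tori. The Fourier multiplier $m$ of $F-F_r$ obeys $|m(k)|\le C_j(1+r\,{\rm dist}(k,\partial A))^{-j}$ for every $j$. Hence $F-F_r$ and its derivatives have variance $O(1/r)$, and
$$Y_z=\sup_{|x-z|\le4r}|F-F_r|$$
has $\mathbb EY_z^2\le C\ln r/r$.

Divide frequency space into squares $Q$ of side $1/r$. For $f$ with spectrum in one square, the Sobolev and Bernstein inequalities give $\sum_z\sup_{|x-z|\le4r}|f|^2\le Cr^{-2}\|f\|_2^2$. By Cauchy–Schwarz, the $\ell^2$ norm of any collection of the $Y_z$ is Lipschitz in the noise, with constant
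$$Cr^{-1}\Bigl(\sum_Q\sup_Q|m|^2\Bigr)^{1/2}\le Cr^{-1/2}.$$
For large $r$, Gaussian concentration gives

$$\mathbb P(Y_z>r^{-1/3}\text{ at }n\text{ given points})\le e^{-cr^{1/3}n}.\tag{2}$$

*Step 2: one scale suffices.* Suppose that at one large $r$ a circuit of the required type exists with probability close to 1. After a level shift of $2r^{-1/3}$, the same holds for a $\delta$-thick circuit of $F_r$, with $\delta$ small. These events are independent beyond a bounded number of steps. With Eq. (2), this gives the bound $\varepsilon^n$ at a total level shift of $3r^{-1/3}$. The case $\alpha<\alpha_c$ now follows from planar duality.

*Step 3: the threshold is nontrivial.* The concentration argument, applied to $F$ on unit squares, gives $\alpha_c<\infty$ by Peierls counting.

For positivity, put $\rho=10r^{-1/3}$. With probability tending to 1, $|\nabla F|\le\ln r$ near $\mathcal A_r$. A $\rho$-crossing meets eight consecutive parallel integer lines inside a box of side 20. Rounding along these lines to mesh $\rho/\ln r$ gives eight points with $|F|\le2\rho$. Their covariance matrix is uniformly nondegenerate by compactness. The expected number of such configurations is at most $Cr^2(\rho\ln r)^8\to0$. Step 2 yields $\alpha_c\ge7r^{-1/3}$ for some $r$.

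*Step 4: circuits above the threshold.* We combine superconcentration, used for planar Gaussian fields in Ref. [11], with the path-length argument of Bollobás and Riordan [12]. Let $\alpha_c<\alpha_0<\alpha_1<\alpha_2<\alpha_3$. By Step 2, it suffices to refute the assumption that the probability of an $\alpha_3$-circuit in $\mathcal A_r$ stays away from 1. Below, paths lie in a box of side $O(R)$, and "typically" means with probability tending to 1 as $R\to\infty$.

(i) *If a family of paths contains an $\alpha$-path with probability at least $c$, then for any $\alpha'>\alpha$ and $\theta>0$, typically some member, shifted vertically by at most $\theta R$, is an $\alpha'$-path.* This also holds along subsequences.

Discretize paths at mesh $1/R$, which typically changes levels by $o(1)$. Let $T_s$ be the minimum, over the family shifted by $s$, of the maximum of $|F|$ on a path. It is attained at an almost surely unique point $x_s$. Let $Y$ be the average of $\varphi(T_s)$ over integers $|s|\le\theta R$, where $\varphi$ falls smoothly from 1 to 0 strictly inside $(\alpha,\alpha')$. Then $\mathbb EY\ge c-o(1)$, so it suffices to show ${\rm Var}\,Y\to0$.

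Let $u_Q$ be the fraction of the $x_s$ in a unit square $Q$. Then $\sum_Q u_Q=1$, and stationarity gives $\mathbb Eu_Q\le1/\theta R$. The Ornstein–Uhlenbeck variance formula gives

$${\rm Var}\,Y\le C\int_0^\infty e^{-t}\sum_{Q,Q'}c_{QQ'}\,\mathbb E[u_Qu^t_{Q'}]\,dt .$$

Here $u^t$ refers to the evolved field, and $c_{QQ'}$ bounds the covariance of $F$ between the squares. Pairs farther apart than $\rho$ contribute an amount that vanishes as $\rho\to\infty$. By hypercontractivity with $p=1+e^{-t}$, the other pairs contribute at most $C\rho^2\sum_Q(\mathbb Eu_Q)^{2/p}\to0$. This proves (i).

(ii) *Typically, the width and height of every $\alpha_2$-path differ by $o(R)$.*

Otherwise a rectangle of fixed nonsquare shape is crossed lengthwise with probability at least $c$ along a subsequence. By (i), a slightly thicker one, still nonsquare, is typically crossed at level $\alpha_3$. Such a crossing meets that of any nearby quarter-turned copy. A bounded number of copies therefore yields a circuit in $\mathcal A_{CR}$, contrary to the assumption.

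(iii) *Typically, every $\alpha_1$-path that crosses a given vertical strip, staying inside it, starts within $o(R)$ of its own middle height.*

Otherwise, by symmetry, paths starting at least $\theta R$ above the middle occur with probability at least $c$. By the pigeonhole principle we may prescribe their bottom, top and starting heights to accuracy $\theta R/100$. Reflect this family in the middle line and raise it by $\theta R$. By (i), both families are typically realized at level $\alpha_2$, up to negligible shifts. The second path starts below the first and reaches above it, so they intersect. Their union contains a path whose height exceeds the strip width by $\theta R/2$. This contradicts (ii).

(iv) Let $p(R,\lambda,\alpha)$ be the probability that an $\alpha$-path of length at most $\lambda$ joins $|x|\le R$ to $|x|\ge3R$. Take $\alpha\le\alpha_1$. Up to symmetry, such a path crosses the strip $R\le x_1\le2R$, starting at some height $y_0$.

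Apply (ii) and (iii) to its initial parts of width $w$, for $10^8+1$ equally spaced values $w\in[R/2,R]$. Each part spans the heights $y_0\pm w/2+o(R)$. So between successive values of $w$, the path visits both $y_0+R/4$ and $y_0-R/4$. One of these pieces has length at most $10^{-8}\lambda$. It realizes the event at scale $R/100$ in two well-separated places. By Eq. (2),

$$p(R,\lambda,\alpha)\le o(1)+C\,p(R/100,\,10^{-8}\lambda,\,\alpha+CR^{-1/3})^2,$$

uniformly in $\lambda$ and $\alpha$. Start from $p(R_0,R_0,\alpha_1)=0$ with $R_0$ large. Along $R=100^jR_0$ we obtain $p(R,cR^4,\bar\alpha)\to0$, where $\bar\alpha=(\alpha_0+\alpha_1)/2$.

Typically $|\nabla F|\le\ln R$, so an $\alpha_0$-path can be replaced by an $\bar\alpha$-path of length at most $R^3$. Thus $p(R,\infty,\alpha_0)\to0$. A crossing of $\mathcal A_{10R}$ requires one of boundedly many translates of this event. Hence $\alpha_0\le\alpha_c$, a contradiction. ∎

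*World-line inequalities.—* For $B\subset\Lambda$, restrict $h$ and the interaction to $B$. Let $G_B(x,y;s)=\langle a_x(s)a_y^\dagger\rangle$ be the $\beta$-periodic Green function of this system at inverse temperature $\beta$. Let $W$ be the horizontal winding number.

**Lemma 2.** For $x\in B\subset B'$ and $y\in B'\setminus B$,

$$G_{B'}(x,y;s)\le\sum_{u,u'}\int_0^\beta G_B(x,u;s-t)\,G_{B'}(u',y;t)\,dt,\tag{3}$$

where $u\in B$ and $u'\in B'\setminus B$ are neighbors. Moreover,

$$\frac{\langle W^2\rangle}{\beta}\le\sum\int_0^\beta G_\Lambda(x,y';s)\,G_\Lambda(x',y;-s)\,ds,\tag{4}$$

where $x\to y$ and $x'\to y'$ run over the directed bonds of two opposite vertical cuts. Finally, $E_N$ is convex in $N$.

Equation (3) is a Simon–Lieb inequality [13]. Its dimer version is proved in Ref. [14], and the other two switching arguments below are classical [15]. We reduce the boson problem to dimers.

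**Proof.** Take a small time step $\tau$ and give each space-time point $P=\lfloor1/U\tau\rfloor$ slots. Join every slot at $(x,s)$ to every slot at $(y,s+\tau)$ with weight $(1-\tau h)_{xy}/P\ge0$. The sum over families of disjoint directed cycles is $Z={\rm Tr}(\Gamma D)^{\beta/\tau}$. Here $\Gamma$ is the second quantization of $1-\tau h$, whose matrix elements are permanents, and

$$D=\prod_x\frac{P!}{(P-n_x)!\,P^{n_x}}$$

counts the choices of distinct slots. In each sector $\Gamma D=1-\tau H+O(\tau^2)$. Large $N$ is controlled by $D\le e^{-\tau U\sum n_x(n_x-1)/2}$. Hence $Z\to{\rm Tr}\,e^{-\beta H}$, also with a complex twist.

Split each slot $v$ into an exit $v^+$ and an entrance $v^-$. Join them with weight 1 to represent an empty slot. Cycle families become perfect matchings. Let $Z(v,w)$ be the sum with $v^+$ and $w^-$ deleted. It describes a line from $w$ to $v$, and $PZ(v,w)/Z\to G$. Pairs in the same time layer contribute $O(\tau)$ to the sums below.

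For Eq. (3), superpose a matching of $B'$ without $v^+,w^-$ and a perfect matching of $B$. The alternating path from $v^+$ can end only by leaving $B$, through a hop $u'\to u$. Delete that edge and exchange the other edges of the path between the matchings. For fixed $u,u'$ this map is injective, so

$$Z_{B'}(v,w)Z_B\le\frac\tau P\sum_{u,u'} Z_B(v,u)Z_{B'}(u',w).$$

Summing over slots and letting $\tau\to0$ gives Eq. (3).

Next consider the three products $ZZ(vv',ww')$, $Z(v,w)Z(v',w')$ and $Z(v,w')Z(v',w)$. A superposition has two open paths and contributes equally to exactly two of these products. The products therefore obey the triangle inequality. This bounds the covariance of the edges $v\to w$ and $v'\to w'$ in modulus by $(\tau/P)^2Z(v,w')Z(v',w)/Z^2$. Since $\langle W^2\rangle$ is the covariance of the fluxes through the two cuts, Eq. (4) follows.

Finally, let $Z_N$ count $N$ disjoint lines with free ends at times $0$ and $\beta$. A superposition of $N+1$ and $N-1$ lines contains an alternating path whose exchange equalizes the two numbers. Its endpoint at time 0 determines the inverse map, so $Z_{N+1}Z_{N-1}\le PL^2Z_N^2$. Letting $\beta\to\infty$ and then $\tau\to0$ gives convexity. ∎

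*Insulating phase.—* We prove (a) by a multiscale induction of the von Dreifus–Klein type [16]. Put $\chi_B=\limsup_{\beta\to\infty}\int_0^\beta G_B\,ds$. For the box $B=B_R(x)$ of radius $R$, let $\phi_R(x)$ be the sum of $\chi_B(x,u)$ over bonds $uu'$ leaving $B$. Equation (3) gives

$$\chi_{B'}(x,y)\le\phi_R(x)\max_{u'}\chi_{B'}(u',y).$$

Call $x$ *$R$-regular* if $\phi_R(x)\le1/2$ for every potential within $R^{-110}$ of $V$. Choose scales $R_{j+1}=R_j^{12}$ that end at $\sqrt L$ and start in $[R_*,R_*^{12}]$, where $R_*=(\ell/U)^2$. We show that at each scale

$$\mathbb P(x\text{ is not }R\text{-regular})\le R^{-100}.\tag{5}$$

*Resonances.* A ground state has nonpositive energy, which forces $N\le C|B|/U\le R^3$ for $B\subset B_R(x)$. So its particle number changes at no more than $R^3$ relevant values of $\mu$. Call $B$ resonant if $\mu$ is within $R^{-106}$ of one of them.

If $B$ is not resonant, a sector $N'$ lies at least $R^{-106}|N'-N|$ above the ground state. A gap $R^{-107}$ survives every allowed change of $V$. The spectral representation then gives $\chi_B\le(2N+1)R^{107}\le R^{111}$.

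At each scale we use at most $2R$ sets $B$ per center, chosen independently of $\mu$. By Fubini's theorem and Markov's inequality, the probability that one is resonant is at most $R^{-100}/2$, except for a set of $\mu$ of measure $8R^{-2}$. By stationarity this set is the same for all centers. We treat $\Lambda$ itself in the same way, with $R=L$. The total excluded measure is less than $U$.

*First scale.* Use Lemma 1 with $\alpha^2V_s=v_cV_s-\eta/2$. Except with probability $Ce^{-cR/\ell}\le R^{-100}/2$, a circuit in $B_{R/2}(x)$ surrounds $x$, with $V\ge\mu+\eta/2$ on its $\delta\ell$-neighborhood. A single site there has $\chi\le(4+\eta/4)^{-1}$ for every allowed potential.

Apply Eq. (3) once with the interior of the circuit, and then $\lfloor\delta\ell\rfloor-2$ times with single sites. Each single site gives a factor $(1+\eta/16)^{-1}$. If the interior and the box are nonresonant, we get
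$$\phi_R(x)\le R^{226}e^{-c\ell}\le1/2$$
for large $C_0$. This proves Eq. (5) at the first scale.

*Decoupling.* Take 50 centers with mutual distances at least $R^{10}$. Near each, replace $F$ by its Taylor polynomial of degree $d=\lceil R\rceil$. Derivatives of order $j$ have standard deviation at most $C4^j$. The mean supremum of the remainder on the box is therefore at most $C\sum_{j>d}(8R/\ell)^j/j!\le Ce^{-R}$. So the potential changes by less than $R^{-110}/4$, except with probability $e^{-cR}$.

Let $p_i$ be the polynomials of degree at most $d$ that are orthonormal for the average over aperture modes. The Taylor polynomial at $z$ depends only on the independent Gaussians $\sum_k\zeta_kp_i(k)e^{ik\cdot z}$.

Markov's polynomial inequality reads $\sup_A|\nabla p|\le Cd^2\sup_A|p|$. It shows that $|p_i|$ exceeds half its maximum on a fraction $cd^{-4}$ of the modes, so $\sup_A|p_i|\le Cd^2$. Summation by parts now bounds each correlation between the variables at $z$ and $z'$ by $Cd^6/|z-z'|$.

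Here $|z-z'|\ge R^{10}/\ell\ge R^9$, and there are $O(d^2)$ variables. Their correlation matrix thus differs from the identity by $O(1/R)$ in Hilbert–Schmidt norm. Their density relative to the product law then has $L^2$ norm at most 2. For events $\mathcal E_i$ determined by the respective Taylor polynomials,

$$\mathbb P\Bigl(\bigcap_i\mathcal E_i\Bigr)\le2\prod_i\mathbb P(\mathcal E_i)^{1/2}.\tag{6}$$

*Induction.* Let $R'=R^{12}$. Call $y$ defective if $\phi_R(y)>1/2$ for some potential within $R^{-110}/2$ of $V$. Let $\mathcal E$ be the same event for the Taylor potential, with tolerance $3R^{-110}/4$. Up to probability $e^{-cR}$, a defect implies $\mathcal E$, and $\mathcal E$ implies irregularity. By Eqs. (5) and (6), the probability that $B_{R'}(x)$ contains 50 defects separated by $R^{10}$ is at most
$$CR^{1200}R^{-2500}\le R'^{-100}/2 .$$

Otherwise all defects lie within $R^{10}$ of at most 49 points. There is then an integer $\rho\le R'/2$ with no defect within $R^3$ of the boundary of $B_\rho(x)$. Apply Eq. (3) once with $B_\rho(x)$ and then $\lfloor R^2/2\rfloor$ times with boxes of radius $R$. If all concentric boxes are nonresonant at scale $R'$, every allowed potential has

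$$\phi_{R'}(x)\le R'^{226}\,2^{-\lfloor R^2/2\rfloor}\le e^{-R}.$$

This proves Eq. (5) at scale $R'$.

At the last scale, with probability at least $1-1/L$, the torus is nonresonant and $\phi_{\sqrt L}(x)\le e^{-L^{1/24}}$ for all $x$. Also $G_\Lambda\le\langle N\rangle+1$. By Eq. (3), both $\chi_\Lambda(x,y)$ and $\langle a_y^\dagger a_x\rangle$ are at most $L^{111}e^{-L^{1/24}}$ for $|x-y|>\sqrt L$. Closer pairs contribute at most $(2\sqrt L+1)^2/L^2$ to $\nu_0$. Since $2N\nu_s=L^2\lim_\beta\langle W^2\rangle/\beta$, Eq. (4) bounds $\nu_s$. This proves (a).

*Superfluid phase.—* We insert a world line along a random route and estimate a second moment. Averaging over unpredictable paths [17] was used for classical spins in Ref. [18]. Reference [8] applied it to bosons, with detours around bad cells. Here the second moment is an explicit product of operators, which also gives access to $\nu_s$.

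Put $K=H-\min_NE_N\ge0$ and $\lambda=1/U$. Let $S_x$ be the isometry $|n\rangle\mapsto|n+\delta_x\rangle$. Fix a square whose lowest Dirichlet eigenvalue is at most $\eta/4$. Call $x$ *deep* if $V\le\mu-\eta/2$ on this square centered at $x$. Limits $U\to0$ below are uniform in $L$, $V\ge0$ and $\mu\le1/\eta$.

**Lemma 3.** For every site $y$, $Un_y^2\le C(K+\lambda)$. If $x$ is deep, the infimum of $\langle K\rangle$ over normalized states supported on $n_x\le3\sqrt\lambda$ tends to infinity as $U\to0$.

**Proof.** In a ground state of $K'=K-\frac U4n_y(n_y-1)$, write $\rho_z=\langle n_z\rangle$. The inequality $\langle a_z^\dagger[K',a_z]\rangle\ge0$ gives

$$\tfrac U2\langle n_z(n_z-1)\rangle\le(\mu-4)\rho_z+\sum_{z'\sim z}\sqrt{\rho_z\rho_{z'}} .$$

At a maximum of $\rho_z$ this gives $\rho_z\le C\lambda$. Taking $z=y$ then gives $K'\ge-C\lambda$, which proves the first claim.

Suppose the second claim fails along a sequence of states $\Phi$ with bounded $\langle K\rangle$. We may take $\Phi\ge0$. Then $\langle n_y^2\rangle\le C\lambda^2$ at all sites, and $\langle n_x\rangle=o(\lambda)$. Let $u,v$ be neighbors in the square, with $\langle n_u\rangle=o(\lambda)$. For $k=\lfloor\theta\lambda\rfloor$, $0<\theta<1$, use the trial state

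$$\Phi'=\bigl[\tfrac12(S_u^{k+1}\Phi)^2+\tfrac12(S_u^kS_v\Phi)^2\bigr]^{1/2}.$$

The diagonal energy rises by at most $Ck$. Shifts increase hopping amplitudes, so by Cauchy–Schwarz the hopping energy rises on no bond. On the bond $uv$ it changes from $o(\lambda)$ to at most $-\sqrt k\,\langle\sqrt{n_v}\rangle$.

Since $K\ge0$ and $\theta$ is arbitrary, $\langle\sqrt{n_v}\rangle=o(\sqrt\lambda)$. Hölder's inequality gives $\langle n_v\rangle=o(\lambda)$. This spreads to the whole square.

Now displace the field by $\sqrt{\eta\lambda/4}$ times the normalized lowest Dirichlet mode, with a uniformly random phase. The mean energy changes by at most $-\eta^2\lambda/32+o(\lambda)$. This contradicts $K\ge0$. ∎

A history $\omega$ of occupations on $[0,T]$ has the usual weight $w(\omega)$. It is the product of the hopping amplitudes $\sqrt{n_u(n_v+1)}$, times $\exp(-\int K_{\rm diag}\,dt)$. Integrating $w$ gives the kernel of $e^{-TK}$.

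A *guide* $\gamma$ is a sequence of deep sites $\gamma_0,\dots,\gamma_T$, with successive sites equal or adjacent. Each step occurs at a uniform time in its unit window. Adding the guide to a history of weight $w$ produces the density

$$q_\gamma(\omega)=\sum w(\omega-\gamma).$$

The sum runs over the choices of hops of $\omega$ as the steps of $\gamma$, with $\omega-\gamma\ge0$. For two guides, let $I$ be the number of windows in which they have a site in common.

**Lemma 4.** Fix $\kappa>0$ and let $U$ be small. Integrate $q_\gamma q_{\gamma'}/w$ over histories with given ends, and express the result in the variables $m=n-\delta_\gamma-\delta_{\gamma'}$. This kernel differs from $e^{-TK}$ by at most $(1+\kappa)^I-1$ in operator norm. Kernels are extended by zero to $m\in\mathbb Z^\Lambda$.

**Proof.** The ratio $w(\omega-\gamma)w(\omega-\gamma')/w(\omega)$ factorizes in time as follows.

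- While the guides are on different sites, $m\ge0$ evolves exactly with $K$.
- While both are at $x$, $m_x\ge-1$ and the generator is an operator $\tilde K$. It is $K-U$, with the amplitude $\sqrt{m_x}$ for $m_x\leftrightarrow m_x-1$ replaced by $(m_x+1)/\sqrt{m_x+2}$.
- A step of one guide leaves $m$ unchanged. Its factor is 1, unless the other guide is at an end $z$ of the bond. The factor is then $\sqrt{(m_z+1)/(m_z+2)}$.
- A hop $x\to y$ used by both guides shifts $m$ and has a factor at most $(m_x+2)^{-1/2}$.

A window without a common site therefore gives exactly $e^{-K}$. It suffices to show that every other window operator tends to $e^{-K}$ in norm.

Choose functions $f,g\ge0$ of $m_x$ with $f^2+g^2=1$ and slopes $O(\lambda^{-1/2})$. Let $f=1$ below $\sqrt\lambda$ and $f=0$ above $2\sqrt\lambda$. The localization (IMS) error for either generator is bounded by

$$C\lambda^{-3/4}\sum_{y\sim x}\sqrt{m_y+1}.$$

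The same bound holds for $\pm(\tilde K-K)$ on the support of $g$, since the amplitudes differ by $O(m_x^{-3/2})$. On Fock space this bound is at most $C\lambda^{-1/4}(K+1)$, by Lemma 3.

Because $(m+1)/\sqrt{m+2}\le\sqrt{m+1}$, we also have
$$\langle\tilde K\rangle_{f\Phi}\ge\langle K-C\rangle_{S_xf|\Phi|}.$$
The second claim of Lemma 3 applies to the right side. Thus, for $(K_1,K_2)=(K,\tilde K)$ or $(\tilde K,K)$,

$$\langle K_1+1\rangle_\Phi\ge\theta^{-1}\|f\Phi\|^2+(1-\theta)\langle K_2+1\rangle_{g\Phi},\tag{7}$$

where $\theta\to0$ as $U\to0$.

Insert Eq. (7) into $\langle\psi,X^{-1}\psi\rangle=\sup_\Phi[2{\rm Re}\langle\psi,\Phi\rangle-\langle X\rangle_\Phi]$ and use $1-g\le f$. This gives
$$(K_1+1)^{-1}\le\theta+(1-\theta)^{-1}(K_2+1)^{-1}.$$
So the two resolvents approach each other in norm, and $\|e^{-s\tilde K}-e^{-sK}\|\to0$ for each $s>0$. Equation (7) also gives $\tilde K\ge-\theta$ and $\|(m_x+2)^{-1/2}e^{-sK}\|\to0$. Single-step factors can therefore be replaced by 1, and joint steps by 0. Dominated convergence in the step times completes the proof. ∎

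The geometric input is proved in the next section.

**Lemma 5.** There is $\kappa>0$ such that, for large $\ell$ and $L$, the following holds with probability at least $1-\eta$, for all $\mu\ge v_cV_s+\eta$. All guides have the same duration $T\le CL$, and expectations refer to two independent samples.

(A) For at least $c(L/\ell)^4$ pairs $(x,y)$, there is a random guide from $x$ to $y$ with $\mathbb E(1+\kappa)^I\le3/2$.

(B) There is a random closed guide that winds once horizontally, starts at a site $x$ occurring in (A), and has $\mathbb E[(1+\kappa)^I-1]\le C\ell/L$. This also holds if either sample is reversed in time.

**Proof of (b).** Put $\mathcal G(x,y)=\langle S_y^\dagger\Psi,e^{-TK}S_x^\dagger\Psi\rangle\le1$. For a pair in (A), let $q=\mathbb Eq_\gamma$, and give the two ends of a history the weights $S_x\Psi$ and $S_y\Psi$. With these weights,

$$\int q=1,\qquad\int w\le1,\qquad\int q^2/w\le\mathcal G(x,y)+\tfrac12,$$

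the last by Lemma 4. Cauchy–Schwarz gives $\mathcal G(x,y)\ge1/2$, and hence $\mathcal G(x,x)\ge1/4$. Since $a_x\ge S_x^\dagger$ entrywise and $\|e^{-TK}\|\le1$,

$$NL^2\nu_0=\Bigl\|\sum_xa_x\Psi\Bigr\|^2\ge\sum_{x,y}\mathcal G(x,y)\ge c(L/\ell)^4 .$$

With $N\le CL^2/U$, this is the bound on $\nu_0$.

For $\nu_s$, use the stationary Markov process with law $\Psi(\omega_0)w(\omega)\Psi(\omega_T)$. Let $\mathcal D$ be the net number of hops to the right, plus $\sigma(\omega_T)-\sigma(\omega_0)$. Choose $\sigma$ to solve the Poisson equation of this finite chain, so that $\mathcal D$ is a martingale. Its variance per unit time is $E_N''(0)$, so $\langle\mathcal D^2\rangle=2N\nu_sT$.

Let $\gamma$ be as in (B), let $\bar\gamma$ be its reverse, and put $\mathcal R=\mathbb E(q_\gamma-q_{\bar\gamma})/w$. The two insertions have the same ends and differ in displacement by $2L$. Therefore

$$\langle\mathcal R\mathcal D\rangle=2L\,\mathbb E\,\mathcal G(\gamma_0,\gamma_0)\ge L/2 .$$

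The four terms of $\langle\mathcal R^2\rangle$ have the same boundary vectors, of norm at most 1. Their $e^{-TK}$ parts cancel, so Lemma 4 gives $\langle\mathcal R^2\rangle\le C\ell/L$. Cauchy–Schwarz yields $N\nu_sT\ge cL^3/\ell$, that is, $\nu_s\ge cU/\ell$. ∎

*Construction of the guides.—* We now prove Lemma 5.

*Noise.* We use a variant of the processes in Ref. [17]. Given integers $d,d'$, take all unit-height tent functions in $[0,d]$ of half-width $2^p\le d'$, $p\ge0$, centered at multiples of $2^p$. Multiply each by $c2^{3p/4}$ and by an independent uniform vector in $[-1,1]^2$. Their sum $X$ vanishes at both ends, has slope at most $1/4$, and is $O(d'^{3/4})$.

Let $\mathcal F_i$ record the tents that begin before time $i$. For $j>i$, conditioning on all but one unrevealed tent gives

$$\mathbb P(X_j\in\text{a unit square}\mid\mathcal F_i)\le C\,[1+\min(j-i,\,d-j,\,d')]^{-3/2}.\tag{8}$$

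*Routes.* Use Lemma 1 with $\alpha^2V_s=v_cV_s+\eta/2$ and small $\varepsilon$. The coarse torus has side $J\asymp L/\ell$. For large $\ell$, all sites within $\delta\ell/2$ of the circuits are deep. Choose a base site next to each circuit. For good points at most two steps apart, the base sites are joined by a lattice path of length $O(\ell)$ within $\delta\ell/4$ of their circuits.

Take a starting point and a displacement $(d_1,d_2)$ with $J/2\le d_1\le J$ and $|d_2|\le J/8$. Use the noise with $d=d'=d_1$. In column $i$, the *nominal route* has height and arrival time

$$y_i=\lfloor id_2/d_1+X_i^{(2)}\rfloor,\qquad t_i=\lfloor2Ji/d_1+X_i^{(1)}\rfloor .$$

Then $|y_{i+1}-y_i|\le1$ and $1\le t_{i+1}-t_i\le5$.

We lift this route over bad points as in Lipschitz percolation [19]. Allow a move $(0,1)$ out of a bad point, and moves $(\pm1,-2)$ out of any point. Let $\hat y_i$ be the greatest height in column $i$ reachable from the nominal route. When it is finite, $(i,\hat y_i)$ is good and $|\hat y_{i+1}-\hat y_i|\le2$.

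If $\hat y_i>y_i$, a shortest sequence of moves reaching it is self-avoiding. It has $p\ge\hat y_i-y_i$ moves, at least half of them out of bad points. Call any self-avoiding sequence with the latter property a *witness*.

There are at most $3^p$ sequences of $p$ moves from a given point. By Lemma 1, with probability tending to 1 no witness has length between $\sqrt J$ and $3\sqrt J$. By subdivision, none is longer either. We work on this event, on which all lifts are finite.

Call $z$ *free* if, for every $p\ge1$, no witness of length $p$ starts within distance $p$ of $z$. This fails with probability $O(\sqrt\varepsilon)$. A free endpoint is never lifted, and we use only routes with free endpoints.

Time $t_i$ is counted in blocks of $O(\ell)$ ticks, and each tick has three windows. The guide travels between successive base sites on schedule, using the first window of each tick. To this motion we add the integer part of an independent noise, indexed by ticks, with $d'=\lfloor\ell\rfloor$. Its two coordinates use the other two windows. The displacement is $O(\ell^{3/4})$, so the guide stays on deep sites.

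*Encounters.* Fix the second guide, possibly reversed. Call an index $i$ of the first route close if the two lifted routes are within 10 coarse steps at some time in $[t_i,t_{i+1}]$. Let $I'$ count these indices. Common sites occur in at most $5I'$ blocks.

By Eq. (8), given the past, the expected number of further ticks in a block at which the guides are within a bounded distance is at most $C(1+\ell\cdot\ell^{-3/2})$. Expand in ordered encounter times, block by block. Averaging over the fine noise then bounds $(1+\kappa)^I$ by $(1+C\kappa)^{I'}$, uniformly in $\ell$.

At a close index $i$, let $p$ be the larger of the two witness lengths, or 0 if neither route is lifted there. The nominal heights differ by at most $p+10$. The witness lies in the columns $[i-p-10,\,i+p+10]$.

The Vitali covering lemma selects disjoint such intervals, with labels $(i_a,p_a)$, for which $I'\le C\sum_a(p_a+1)$. Together they span less than two turns of the torus. Their witnesses therefore contain at least $\sum_ap_a/4$ distinct bad points. Given the nominal routes, such witnesses exist with probability at most $\prod_aC(3\varepsilon^{1/4})^{p_a}$.

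Put $\kappa_p=(1+C\kappa)^{C(p+1)}-1$. Expand $\prod_a(1+\kappa_{p_a})-1$ and average over both speckle and routes:

$$\mathbb E[(1+\kappa)^I-1]\le\sum_{k\ge1}\ \sum_{i_1<\dots<i_k}\ \sum_{p_1,\dots,p_k\ge0}\Pi\ \prod_aC\kappa_{p_a}(3\varepsilon^{1/4})^{p_a}.\tag{9}$$

Here $\Pi$ is the probability of the $k$ prescribed nominal encounters.

The second route visits each column at most twice. An encounter therefore confines $(t_{i_a},y_{i_a})$ to $O(p_a+1)$ values. By Eq. (8), each successive sum over $i_a$ costs at most $C(p_a+1)$. For $3\varepsilon^{1/4}\le1/4$ and small $\kappa$, Eq. (9) is at most $\sum_{k\ge1}(C\kappa)^k=O(\kappa)$.

If the starting point is uniform on the coarse torus, the first encounter has probability at most $C(p_1+1)/J^2$ for each $i_1$. Equation (9) is then $O(1/J)$.

Choose $\varepsilon$ small, and then $\kappa$. By Markov's inequality, with probability at least $1-\eta/2$, at least half of the admissible endpoint pairs are free and satisfy the bound in (A). Their starting points make up at least half of the coarse torus. For (B), take $(d_1,d_2)=(J,0)$ and a uniform start among these points. Markov's inequality gives the bound $C/J$ outside a further event of probability $\eta/2$. The construction does not depend on $\mu$. ∎

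*Thomas–Fermi regime.—* It remains to prove (c). Its first statement is the convexity in Lemma 2. For the second, we bound the energy below by dropping the kinetic term, and above by a coherent state of density $(\mu-V_x)_+/U$:

$$-\tfrac12\sum_x(\mu+\tfrac U2-V_x)_+^2\le U\min_NE_N\le-\tfrac12\sum_x(\mu-V_x)_+^2+\sum_{x\sim y}|V_x-V_y| .$$

The last sum has mean $O(L^2/\ell)$. Spatial averages converge in probability, because the covariance of the Gaussian field $F$ decays. So, on any finite set of $\mu$, the quantity $UL^{-2}\min_NE_N$ is close to $-\frac12\mathbb E(\mu-V)_+^2$ with high probability.

This quantity is concave in $\mu$, with slope $-g_2n_2$. Difference quotients show that $g_2n_2$ is uniformly close to $\mathbb E(\mu-V)_+$ on $[0,1/\eta]$. For the exponential distribution of $V$, this mean is $\mu-V_s+V_se^{-\mu/V_s}$. The theorem is proved. ∎

*Conclusions.—* The many-body ground state in a two-dimensional speckle potential has a superfluid, condensed phase and an insulating, uncondensed phase. At weak coupling, with a correlation length at least logarithmic in the inverse coupling, their boundary tends to Eq. (1). With the numerical value of $\Omega_c$ from Ref. [2], this is $V_s^c\approx8.7\,g_2n_2$.

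The result concerns the grid-regularized contact interaction in an asymptotic regime. It does not give the boundary for hard spheres at the parameters simulated in Ref. [1]. The lower bounds in (b) are not optimized. We have not shown that the exceptional set in (a) is empty, so insulation is proved for most chemical potentials rather than at every prescribed density.

**References**

[1] G. E. Astrakharchik, K. V. Krutitsky, P. Navez, Phys. Rev. A **87**, 061601 (2013); arXiv:1211.7031.

[2] S. Pilati, S. Giorgini, M. Modugno, N. Prokof'ev, New J. Phys. **12**, 073003 (2010); L. Pezzé et al., arXiv:1103.2294.

[3] G. Carleo, G. Boéris, M. Holzmann, L. Sanchez-Palencia, Phys. Rev. Lett. **111**, 050406 (2013).

[4] D. Pérez-Cruz, G. E. Astrakharchik, P. Massignan, arXiv:2403.08416; K. T. Geier et al., arXiv:2407.17558.

[5] J. Saliba, P. Lugan, V. Savona, arXiv:1408.5022.

[6] M. Könenberg, T. Moser, R. Seiringer, J. Yngvason, arXiv:1407.3568; R. Seiringer, S. Warzel, arXiv:1512.05282.

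[7] C. Boccato, J. Kerner, M. Pechmann, W. Spitzer, arXiv:2606.30277.

[8] OpenAI, *Ground-state condensation in the dilute hard-sphere gas* (2026), github.com/openai/math.

[9] C. Mora, Y. Castin, Phys. Rev. A **67**, 053615 (2003).

[10] E. L. Pollock, D. M. Ceperley, Phys. Rev. B **36**, 8343 (1987).

[11] S. Muirhead, A. Rivera, H. Vanneuville, L. Köhler-Schindler, arXiv:2010.11770; see also S. Chatterjee, *Superconcentration and Related Topics* (Springer, 2014).

[12] B. Bollobás, O. Riordan, Probab. Theory Relat. Fields **136**, 417 (2006).

[13] B. Simon, Commun. Math. Phys. **77**, 111 (1980); E. H. Lieb, ibid. **77**, 127 (1980).

[14] *Geometric Correlation Inequalities for the Quantum XY and Dimer models*, arXiv:2612.37706.

[15] O. J. Heilmann, E. H. Lieb, Commun. Math. Phys. **25**, 190 (1972); E. H. Kuo, Theor. Comput. Sci. **319**, 29 (2004).

[16] H. von Dreifus, A. Klein, Commun. Math. Phys. **124**, 285 (1989).

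[17] I. Benjamini, R. Pemantle, Y. Peres, Ann. Probab. **26**, 1198 (1998); O. Häggström, E. Mossel, ibid. **26**, 1212 (1998).

[18] C. Garban, T. Spencer, J. Math. Phys. **63**, 093302 (2022), building on E. Abbe, L. Massoulié, A. Montanari, A. Sly, N. Srivastava, Math. Stat. Learn. **1**, 227 (2018).

[19] N. Dirr, P. W. Dondl, G. R. Grimmett, A. E. Holroyd, M. Scheutzow, Electron. Commun. Probab. **15**, 14 (2010).
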